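\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On symmetric bodies with similar projections or sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an origin-symmetric convex body with smooth support function is determined up to homothety, among all convex bodies, by the similarity classes of its $k$-dimensional projections, provided that $k\geq 3$. The analogous statement holds for central sections of origin-symmetric star bodies. This answers a question of R.~J.~Gardner affirmatively when one of the two bodies is smooth. For $k=2$ both statements are false, by an example of C.~M.~Petty and J.~R.~McKinney.
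\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since the work of W.~S\"uss that two convex bodies with homothetic projections are homothetic (see \cite[\S3.1]{Ga}). The problem becomes much harder when each projection may also be moved by an orthogonal map depending on the subspace. For congruent projections, uniqueness up to translation and sign was proved under additional hypotheses by V.~Golubyatnikov \cite{Go}, D.~Ryabogin \cite{Ry} and M.~A.~Alfonseca, M.~Cordier and D.~Ryabogin \cite{ACR}, whereas N.~Zhang \cite{Zh} showed that it fails in general. For origin-symmetric bodies, the congruent case follows at once from the injectivity of the spherical Radon transform. That argument is lost if the projections are merely \emph{similar}, with a ratio depending on the subspace. In fact, C.~M.~Petty and J.~R.~McKinney \cite{PM} found non-homothetic origin-symmetric convex bodies all of whose planar projections are similar, and R.~J.~Gardner and A.~Vol\v ci\v c \cite{GV} showed that such bodies need not even be affinely equivalent. This leaves the following question:

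\begin{question}[{cf. \cite[Problem~3.1]{Ga}}]\label{qn}
Let $3\leq k\leq n-1$ and let $K,L\subset\mathbb R^n$ be origin-symmetric convex bodies. If the orthogonal projections $K|H$ and $L|H$ are similar for every $k$-dimensional linear subspace $H$, are $K$ and $L$ homothetic?
\end{question}

\noindent We know of no earlier answer for any $k\geq3$, even for real-analytic bodies. The recent solution of Banach's isometric conjecture by X.~Lu and K.~Yang \cite{LY} compares different sections of a single body and does not apply here. We will prove the following:

\begin{theorem}\label{thm:proj}
Let $3\leq k\leq n-1$ and let $K\subset\mathbb R^n$ be an origin-symmetric convex body whose support function is of class $C^\infty$ on the unit sphere. If $L\subset\mathbb R^n$ is any convex body such that $L|H$ is similar to $K|H$ for every $k$-dimensional linear subspace $H$, then $L$ is homothetic to $K$.
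\end{theorem}

\begin{theorem}\label{thm:sec}
Let $3\leq k\leq n-1$ and let $K,L\subset\mathbb R^n$ be origin-symmetric star bodies. Assume that the radial function of $K$ is of class $C^\infty$. If $L\cap H$ is similar to $K\cap H$ for every $k$-dimensional linear subspace $H$, then $L$ is a dilate of $K$.
\end{theorem}

Nothing is assumed about the symmetries of the projections, the diameters of the bodies, or the way in which the similarities depend on $H$. We do need the smoothness of $K$, so we do not settle Question~\ref{qn} for two non-smooth bodies (cf. Remark~\ref{rem:last}).

The proof bears some resemblance to B.~Zawalski's characterization of bodies of affine revolution \cite{Za}. There, a linear symmetry of a hyperplane section is controlled through its action on the Taylor expansion at a distinguished point. Turning the hyperplane about that point gives a condition on the body itself, and an open-and-closed argument, started at an extremal point, makes the conclusion global. We consider maps between sections of two different bodies. Our distinguished points are the critical points of the radial (or support) function of a section, and second-order expansions take the place of the cubic form. They lead to a maximum principle. The logarithmic ratio of similarity is an average of the logarithmic ratio of the radial functions, and near suitable points the latter turns out to be, in turn, an average of the former. The use of extremal features to pin down an unknown congruence also appears, for diameters, in \cite{Go,ACR}.\\

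The assumption $k\geq3$ cannot be dropped. Let $q$ be a small quadratic form which is not constant on the unit sphere. Then $e^{q}$ and $e^{-q}$, restricted to the sphere, are the support functions of two smooth non-homothetic convex bodies. The sum $q(x)+q(x')$ is the same for all orthonormal bases $x,x'$ of a given plane, so the projections onto that plane differ by a dilation and a quarter-turn. This is the example of \cite{PM}. In our proof, the assumption $k\geq 3$ is essential only in Lemma~\ref{lem:two}.

\section{Definitions and basic concepts}

A \emph{star body} is a compact set, star-shaped about the origin, whose radial function $\rho$ is positive and continuous. The support function of a convex body is denoted by $h$. Two sets are \emph{similar} if one is a translate of a dilate of an orthogonal image of the other. \emph{Smooth} always means of class $C^\infty$.

Let $S\subset\mathbb R^n$ be the unit sphere, and for $u\in S$ let $S_u=S\cap u^\perp$. Integrals are taken with respect to the rotation-invariant probability measures. The symbols $\nabla$ and $D^2$ denote the gradient and the Hessian on $S$. A \emph{critical point of $f$} is a zero of $\nabla f$. It should not be confused with a critical point of $f|_{S_u}$, which is a point $x\in S_u$ such that $\nabla f(x)\in\mathbb Ru$.

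Both theorems will follow from one statement about functions.

\begin{theorem}\label{thm:fun}
Let $n\geq4$ and let $f,g:S\to\mathbb R$ be even functions, $f$ smooth and $g$ continuous. Suppose that for every $u\in S$ there are an orthogonal map $A_u$ of $u^\perp$ and a number $c(u)$ such that
\begin{equation}\label{eq:main}
g(A_ux)=f(x)+c(u)\quad\text{for all }x\in S_u.
\end{equation}
Then $g-f$ is constant.
\end{theorem}

Averaging \eqref{eq:main} over $S_u$ gives
\begin{equation}\label{eq:funk}
c(u)=\int_{S_u}(g-f).
\end{equation}
By Funk's theorem, an even continuous function is determined by its integrals over all $S_u$ \cite[Appendix~C]{Ga}. Hence it suffices to prove that $c$ is constant.

\begin{claim}
Under the assumptions of Theorem~\ref{thm:fun}, the functions $g$ and $c$ are smooth, and $c$ is even.
\end{claim}

\begin{proof}
Up to an additive constant, the restriction of $g$ to a great circle is a copy of the restriction of $f$ to another great circle. Thus the derivatives of $g$ of any given order along great circles are uniformly bounded. In a chart given by central projection the coordinate lines are great circles, so all the pure derivatives $\partial_i^mg$ exist and are locally bounded. After multiplication by a cutoff function, the Fourier transform of $g$ is therefore $O(|\xi_i|^{-m})$ for all $i$ and $m$. Hence $g$ is smooth, and the rest follows from \eqref{eq:funk}.
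\end{proof}

\begin{definition}
A triple $(f,g,c)$ of smooth even functions on $S$ is called \emph{admissible} if for every $u\in S$ it satisfies \eqref{eq:main} with some orthogonal map $A_u$.
\end{definition}

\begin{remark}\label{rem:sym}
If $(f,g,c)$ is admissible, then so are $(g,f,-c)$, $(-f,-g,-c)$, $(-g,-f,c)$ and $(f,g+a,c+a)$ for $a\in\mathbb R$. Moreover, for every bounded Borel function $\varphi$ we have
\begin{equation}\label{eq:equi}
\int_{S_u}\varphi(g(x))\,dx=\int_{S_u}\varphi(f(x)+c(u))\,dx.
\end{equation}
\end{remark}

We will work on the compact manifold
$$W=\{(u,x)\in S\times S:\langle u,x\rangle=0\},\qquad\dim W=2n-3.$$
By the method of Lagrange multipliers, a point $(u,x)\in W$ is critical for a function of the form $a(x)+b(u)$ if and only if
\begin{equation}\label{eq:lagr}
\nabla a(x)=\alpha u\quad\text{and}\quad\nabla b(u)=\alpha x\quad\text{for some }\alpha\in\mathbb R.
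\end{equation}

\section{Critical points of the sections}

Throughout this section, $n\geq4$ and $(f,g,c)$ is an admissible triple. The first lemma says that corresponding critical points of $f|_{S_u}$ and $g|_{S_u}$ are related through $\nabla c(u)$ alone. One would obtain it by differentiating \eqref{eq:main} in $u$, but $A_u$ need not even be continuous. We use instead the classical fact that the Radon transform moves oscillations by a canonical transformation (cf. \cite[Chapter~VI]{GS}).

\begin{lemma}\label{lem:shift}
Let $(u_0,y)\in W$ and suppose that $\nabla g(y)=\beta u_0$ with $\beta\neq0$. Then there are $x\in S_{u_0}$ and $\alpha\in\mathbb R$ such that
\begin{equation}\label{eq:shift}
\nabla f(x)=\alpha u_0,\qquad \alpha x=\beta y+\nabla c(u_0),\qquad g(y)=f(x)+c(u_0).
\end{equation}
Likewise, if $\nabla f(x)=\alpha u_0$ with $\alpha\neq0$, then \eqref{eq:shift} holds for some $y\in S_{u_0}$ and $\beta\in\mathbb R$ with $\nabla g(y)=\beta u_0$.
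\end{lemma}

\begin{proof}
The second statement is the first one applied to $(g,f,-c)$. To prove the first, put
$$\psi(u)=\beta\langle u,y\rangle+\tfrac12N\langle u,y\rangle^2,$$
where $N\in\mathbb R$ will be chosen shortly. Since $\nabla\psi(u_0)=\beta y$, the point $(u_0,y)$ is critical for $g(x)+\psi(u)$ on $W$. The tangent vectors to $W$ at this point are $(a+\sigma y,\,b-\sigma u_0)$, where $a,b\in\{u_0,y\}^\perp$ and $\sigma\in\mathbb R$. The Hessian is the restriction of the Hessian of $g(x)+\psi(u)-\beta\langle u,x\rangle$ on $S\times S$, namely
$$D^2g(y)(b-\sigma u_0,\,b-\sigma u_0)+N\sigma^2-2\beta\langle a,b\rangle.$$
This form is non-degenerate on $\{\sigma=0\}$, because $\beta\neq0$. Its determinant is thus a non-constant affine function of $N$, and we fix $N$ for which it is not zero.

Let $\chi$ be a smooth function on $S\times\mathbb R$, supported in a small neighborhood of $(u_0,g(y))$ and equal to $1$ at that point. Integrating \eqref{eq:equi} over $u$, we get for every $\omega>0$
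\begin{equation}\label{eq:osc}
\int_W\chi(u,g(x))\,e^{i\omega(g(x)+\psi(u))}=\int_W\chi(u,f(x)+c(u))\,e^{i\omega(f(x)+c(u)+\psi(u))}.
\end{equation}
By \eqref{eq:lagr}, a critical point of the phase on the left with $u$ close to $u_0$ has $x=\pm\nabla\psi(u)/|\nabla\psi(u)|$ close to $\pm y$. Non-degenerate critical points are isolated. So if the support of $\chi$ is small enough, the only critical points in the support of the integrand are $(u_0,\pm y)$. Their contributions are equal, since the integrand is even in $x$. By the stationary phase formula \cite[Theorem~7.7.5]{Ho}, the modulus of the left-hand side is asymptotic to a positive multiple of $\omega^{-(2n-3)/2}$ as $\omega\to\infty$.

If the phase on the right had no critical point in the support of its integrand, the right-hand side would decay faster than any power of $\omega$ \cite[Theorem~7.7.1]{Ho}. Hence it has one, however small the support of $\chi$ is. By compactness, this phase has a critical point $(u_0,x)$ with $f(x)+c(u_0)=g(y)$. Now \eqref{eq:lagr} gives \eqref{eq:shift}.
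\end{proof}

Next we let the hyperplane turn about a critical point of $f$.

\begin{lemma}\label{lem:one}
Let $x_0$ be a critical point of $f$ and let $u\in S_{x_0}$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\nabla c(u)\in\mathbb Rx_0$, and $S_u$ contains a critical point $y$ of $g$ with $g(y)=f(x_0)+c(u)$;
\item[(b)] $\nabla c(u)\neq0$ and $g\big(\nabla c(u)/|\nabla c(u)|\big)=f(x_0)+c(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the sphere bundle $\pi:E\to S_{x_0}$, where $E=\{(u,y)\in W:u\in S_{x_0}\}$, and the function $G(u,y)=g(y)-c(u)$ on $E$. The set
$$M=\{G=f(x_0),\ dG\neq0\}$$
is a smooth, possibly empty, hypersurface in $E$. The point $x_0$ is critical for every $f|_{S_u}$ with $u\in S_{x_0}$. So by \eqref{eq:main}, at $(u,A_ux_0)$ we have $G=f(x_0)$, and $dG$ vanishes along the fiber of $\pi$. If this point belongs to $M$, then $M$ is tangent to the fiber there, and $u$ is a critical value of $\pi|_M$. By Sard's theorem this happens only for a null set of $u$. Hence for almost every $u\in S_{x_0}$, and then by compactness for every $u\in S_{x_0}$, the function $G$ has a critical point $(u,y)$ with $G(u,y)=f(x_0)$. The Lagrange conditions read
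$$\nabla g(y)=\beta u,\qquad\beta y+\nabla c(u)=\gamma x_0$$
for some $\beta,\gamma\in\mathbb R$.

If $\beta=0$, we obtain (a). If $\beta\neq0$, Lemma~\ref{lem:shift} gives $x$ and $\alpha$ with $\nabla f(x)=\alpha u$ and $\alpha x=\gamma x_0$. For $\gamma\neq0$ this would mean that $x=\pm x_0$ and $\nabla f(x)\neq0$, which is impossible. Thus $\nabla c(u)=-\beta y$, and (b) follows because $g$ is even.
\end{proof}

\begin{lemma}\label{lem:two}
If $S_u$ contains two critical points of $f$ at which $f$ takes different values, then $c(u)=\int_Sc$.
\end{lemma}

\begin{proof}
Call $\{x_0,x_1\}$ a \emph{critical pair} if $x_0,x_1$ are critical points of $f$ with $f(x_0)\neq f(x_1)$. For such a pair, $S_{x_0}\cap S_{x_1}$ is a sphere of dimension $n-3\geq1$, so it is connected. At any point $u$ of this sphere, alternative (b) of Lemma~\ref{lem:one} cannot hold for both $x_0$ and $x_1$. Therefore $\nabla c(u)$ is a multiple of $x_0$ or of $x_1$, and in particular it is normal to the sphere. Thus $c$ is constant on $S_{x_0}\cap S_{x_1}$.

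Any three points lie in a hyperplane, so two critical pairs with a common point give the same constant. Let $x_+$ and $x_-$ be points of maximum and minimum of $f$. We may assume that $f(x_0)<\max f$. The critical pairs $\{x_0,x_1\}$, $\{x_0,x_+\}$ and $\{x_-,x_+\}$ then give the same constant. Evaluating it on a hyperplane that contains $x_+$, $x_-$ and a point of maximum of $g$, we see from \eqref{eq:main} that it equals $\max g-\max f$.

By \eqref{eq:funk} we have $\int_Sc=\int_Sg-\int_Sf$, so it remains to show that
\begin{equation}\label{eq:mean}
\max f-\int_Sf=\max g-\int_Sg.
\end{equation}
Let $z_1,z_2,z_3$ be independent uniform random points of $S$, and let $u$ be a uniform random unit vector orthogonal to all of them. The joint law of $(u,z_1,z_2,z_3)$ is $\mathrm O(n)$-invariant. Hence, given $u$, the law of $(z_1,z_2,z_3)$ is invariant under $A_u$. By \eqref{eq:main}, the random vector $(f(z_1)-f(z_2),\,f(z_1)-f(z_3))$ has the same law as its counterpart for $g$. Consequently, the quantity
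$$\frac{\mathbb E\big[(f(z_1)-f(z_3))\,e^{s(f(z_1)-f(z_2))}\big]}{\mathbb E\big[e^{s(f(z_1)-f(z_2))}\big]}=\frac{\int_Sfe^{sf}}{\int_Se^{sf}}-\int_Sf$$
does not change when $f$ is replaced by $g$. Letting $s\to+\infty$ gives \eqref{eq:mean}.
\end{proof}

\section{Proof of the main theorems}

The main step is the following maximum principle.

\begin{lemma}\label{lem:max}
Let $(f,g,c)$ be admissible and let $c$ attain its maximum at $u_*$. Then either $g-f$ is constant on $S_{u_*}$, or $S_{u_*}$ contains two critical points of $f$ at which $f$ takes different values.
\end{lemma}

We need some preparation. After adding a constant to $g$ and $c$, we may assume that $\max c=0$. At every zero of $c$ we then have $\nabla c=0$ and $D^2c\leq0$. Write $\nu_f=\nabla f/|\nabla f|$ and $\nu_g=\nabla g/|\nabla g|$ wherever these are defined, and put
$$X=\{x\in S:\nabla f(x)\neq0,\ c(\nu_f(x))=0\}.$$
If $c(u_0)=0$, then \eqref{eq:shift} reduces to $\alpha x=\beta y$ and $g(y)=f(x)$. Since $f$ and $g$ are even, Lemma~\ref{lem:shift} shows that
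\begin{equation}\label{eq:X}
X=\{x\in S:\nabla g(x)\neq0,\ c(\nu_g(x))=0\},\qquad f=g\ \text{ and }\ \nabla f=\nabla g\ \text{ on }X.
\end{equation}

For $x\in X$, let $u=\nu_f(x)$, $\alpha=|\nabla f(x)|$ and $T=\{x,u\}^\perp$. Restrict the forms $D^2f(x)$, $D^2g(x)$ and $-\alpha^{-2}D^2c(u)$ to $T$, and denote the resulting symmetric operators on $T$ by $B$, $B'$ and $P$, respectively. Thus $B$ and $B'$ are the Hessians of $f|_{S_u}$ and $g|_{S_u}$ at their common critical point $x$. Since $P\geq0$, the operator $PB$ has the same eigenvalues as $P^{1/2}BP^{1/2}$. In particular they are real, and they are non-negative if $B\geq0$. The same applies to $PB'$.

\begin{definition}
Let $X_+$ be the set of those $x\in X$ at which all the eigenvalues of $I+PB$ are positive.
\end{definition}

\begin{claim}\label{cl:closed}
The set $X_+$ is open and closed in $X$. It contains every point of $X$ at which $B'\leq0$.
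\end{claim}

\begin{proof}
Fix $x\in X$. For $z$ close to $x$ and $\tau\in[0,1]$, define
$$\Phi_\tau(z)=\frac{|\nabla f(z)|z-\tau\nabla c(\nu_f(z))}{\big||\nabla f(z)|z-\tau\nabla c(\nu_f(z))\big|},\qquad
\Psi(z)=\frac{|\nabla g(z)|z+\nabla c(\nu_g(z))}{\big||\nabla g(z)|z+\nabla c(\nu_g(z))\big|}.$$
All these maps fix $x$, and $\Phi_0$ is the identity. By Lemma~\ref{lem:shift}, the gradient of $g$ at $\Phi_1(z)$ is $\nu_f(z)$ times the denominator of $\Phi_1(z)$. Hence $\Psi\circ\Phi_1$ is the identity near $x$.

Since $\nabla c(u)=0$, for $b\in T_xS=T\oplus\mathbb Ru$ we have
$$d\Phi_\tau(b)=b-\frac{\tau}{\alpha}\,\mathrm{pr}_T\,D^2c(u)\,d\nu_f(b),$$
where $\mathrm{pr}_T$ is the orthogonal projection onto $T$. Moreover, $d\nu_f(b)=\alpha^{-1}Bb$ for $b\in T$. Thus $d\Phi_\tau$ acts as $I+\tau PB$ on $T$ and as the identity on $T_xS/T$, so that
\begin{equation}\label{eq:det}
\det d\Phi_\tau(x)=\det(I+\tau PB).
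\end{equation}
In the same way, $d\Psi$ acts on $T$ as $I-PB'$. It follows that
$$(I-PB')(I+PB)=I.$$
The eigenvalues of $I+PB$ are therefore never zero. They are real and depend continuously on $x\in X$, which proves the first statement. If $B'\leq0$, then all the eigenvalues of $I-PB'$ are at least $1$, which proves the second.
\end{proof}

The next claim is the method of characteristics for the Hamilton--Jacobi equation with Hamiltonian $-c(\nu_f)$. The definition of $X_+$ guarantees that the characteristics do not focus before time $1$.

\begin{claim}\label{cl:local}
Every $x\in X_+$ has a neighborhood in $S$ on which $g\leq f$, with equality only at points of $X_+$.
\end{claim}

\begin{proof}
By \eqref{eq:det}, the differential $d\Phi_\tau(x)$ is invertible for all $\tau\in[0,1]$. By the inverse function theorem and the compactness of $[0,1]$, for every $y$ close to $x$ there is a smooth path $z_\tau$, close to $x$, such that $\Phi_\tau(z_\tau)=y$. In particular $z_0=y$. Put $u_\tau=\nu_f(z_\tau)$ and $\alpha_\tau=|\nabla f(z_\tau)|$. Then
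$$\alpha_\tau z_\tau-\tau\nabla c(u_\tau)=\beta_\tau y$$
for some $\beta_\tau>0$. Both $z_\tau$ and $\nabla c(u_\tau)$ are orthogonal to $u_\tau$, and hence so is $y$. Differentiating these relations gives $\langle u_\tau,\dot z_\tau\rangle=-\langle z_\tau,\dot u_\tau\rangle$ and $\langle y,\dot u_\tau\rangle=0$. Therefore
$$\frac{d}{d\tau}\big(f(z_\tau)+\tau c(u_\tau)\big)=c(u_\tau)-\big\langle\alpha_\tau z_\tau-\tau\nabla c(u_\tau),\,\dot u_\tau\big\rangle=c(u_\tau).$$
By Lemma~\ref{lem:shift} we have $f(z_1)+c(u_1)=g(y)$. Integrating, we arrive at
\begin{equation}\label{eq:avg}
g(y)-f(y)=\int_0^1c(u_\tau)\,d\tau\leq0.
\end{equation}
Equality forces $c(\nu_f(y))=c(u_0)=0$, that is, $y\in X$. Since $X_+$ is open in $X$, we then have $y\in X_+$, provided that $y$ is close enough to $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Write $\Sigma=S_{u_*}$ and suppose that the second alternative fails. Then there is $t_0\in\mathbb R$ such that $f=t_0$ at all the critical points of $f$ lying in $\Sigma$ (if there are none, choose any $t_0$). Apply Lemma~\ref{lem:one} to $(g,f,-c)$. Since $\nabla c(u_*)=0$, only (a) can occur, and so $g=t_0$ at all the critical points of $g$ lying in $\Sigma$. We will show that
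\begin{equation}\label{eq:top}
\Sigma\cap\{g>t_0\}\subseteq X_+.
\end{equation}

Let $t_1$ be the infimum of those $t>t_0$ for which $\Sigma\cap\{g>t\}\subseteq X_+$. This inclusion is vacuously true for large $t$, and it holds for $t=t_1$. Suppose that $t_1>t_0$.

Let $x\in\Sigma$ be a point with $g(x)=t_1$, so that $\nabla g(x)\neq0$. If $x$ is a limit of points of $\Sigma\cap\{g>t_1\}$, then $x\in X$ by \eqref{eq:X}, and $x\in X_+$ because $X_+$ is closed in $X$. Otherwise $x$ is a local maximum of $g|_\Sigma$. Then $\nu_g(x)=\pm u_*$, so $x\in X$, and $B'\leq0$ at $x$. By Claim~\ref{cl:closed}, again $x\in X_+$. Thus the whole compact set $\Sigma\cap\{g\geq t_1\}$ lies in $X_+$.

By Claim~\ref{cl:local} and compactness, there is $t_2\in(t_0,t_1)$ such that $g\leq f$ on $\Sigma\cap\{g>t_2\}$, with equality only at points of $X_+$. In particular,
$$\Sigma\cap\{g>t\}\subseteq\Sigma\cap\{f>t\}\quad\text{for every }t>t_2.$$
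These two sets have the same measure, by \eqref{eq:equi} and $c(u_*)=0$. If we had $t_2<g(x)<f(x)$ at some $x\in\Sigma$, then for $t\in(g(x),f(x))$ their difference would contain a neighborhood of $x$ in $\Sigma$, which is impossible. Hence $g=f$ on $\Sigma\cap\{g>t_2\}$, and this set is contained in $X_+$. This contradicts the definition of $t_1$ and proves \eqref{eq:top}.

By \eqref{eq:top} and \eqref{eq:X}, we have $g=f$ on $\Sigma\cap\{g>t_0\}$. The same argument applied to the admissible triple $(-g,-f,c)$, with $-t_0$ in place of $t_0$, gives $g=f$ on $\Sigma\cap\{f<t_0\}$. At the remaining points of $\Sigma$ we have $g\leq t_0\leq f$. Thus $g\leq f$ on all of $\Sigma$. Since $\int_\Sigma(g-f)=c(u_*)=0$, we conclude that $g=f$ on $\Sigma$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:fun}]
Let $c$ attain its maximum at $u_+$ and its minimum at $u_-$. Suppose first that $S_{u_+}$ or $S_{u_-}$ contains two critical points of $f$ with different values. By Lemma~\ref{lem:two}, an extreme value of $c$ then equals its mean value, so $c$ is constant.

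Otherwise, we apply Lemma~\ref{lem:max} to $(f,g,c)$ at $u_+$ and to $(-f,-g,-c)$ at $u_-$. Together with \eqref{eq:funk}, it shows that $g-f=\max c$ on $S_{u_+}$ and $g-f=\min c$ on $S_{u_-}$. These two spheres intersect, so again $c$ is constant. By Funk's theorem, $g-f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
A compact set has at most one center of symmetry. Hence a similarity taking $K\cap H$ onto $L\cap H$ is of the form $rA$, with $r>0$ and $A$ an orthogonal map of $H$, and $\rho_L(Ax)=r\rho_K(x)$ for all unit vectors $x\in H$. Thus the functions $f=\log\rho_K$ and $g=\log\rho_L$ satisfy the assumptions of Theorem~\ref{thm:fun} in every subspace of dimension $k+1\geq4$. Any two points lie in such a subspace, so $\rho_L/\rho_K$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
The width functions $w_K(x)=h_K(x)+h_K(-x)$ and $w_L(x)=h_L(x)+h_L(-x)$ are even, positive and insensitive to translations. Their restrictions to $H$ are the width functions of $K|H$ and $L|H$. As in the previous proof, Theorem~\ref{thm:fun} applied to $\log w_K$ and $\log w_L$ gives $w_L=rw_K$ for some constant $r>0$.

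Each $L|H$ is similar to $K|H$, so it is centrally symmetric. Hence the odd part of $h_L$ is linear on every $k$-dimensional subspace, and therefore on $\mathbb R^n$. The even part of $h_L$ equals $rh_K$, so $L$ is a translate of $rK$.
\end{proof}

\begin{remark}
The identity $w_L=rw_K$ was obtained without using the symmetry of $K$. So if $k\geq3$ and $K,L$ are arbitrary convex bodies with similar $k$-dimensional projections, one of which has a smooth width function, then the ratio of similarity does not depend on the subspace. After a single dilation, the corresponding projections are congruent. By \cite{Zh}, one cannot go on to conclude that $L$ is a translate of $\pm rK$.
\end{remark}

\begin{remark}\label{rem:last}
Smoothness was used in the stationary phase argument, in Sard's theorem, and in the definition of $X_+$ through second derivatives. It cannot be removed by a direct approximation, because smoothing $f$ and $g$ destroys \eqref{eq:main}. To answer Question~\ref{qn} along these lines for two arbitrary convex bodies, one would need counterparts of Lemma~\ref{lem:two} and of the inequality \eqref{eq:avg} at singular points of the support functions. We have not been able to prove them.
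\end{remark}

\begin{thebibliography}{99}

\bibitem{ACR} M.~A. Alfonseca, M.~Cordier, and D.~Ryabogin, \emph{On bodies with directly congruent projections and sections}, Israel J. Math. \textbf{215} (2016), 765--799.

\bibitem{Ga} R.~J. Gardner, \emph{Geometric tomography}, 2nd ed., Cambridge University Press, 2006.

\bibitem{GV} R.~J. Gardner and A.~Vol\v ci\v c, \emph{Convex bodies with similar projections}, Proc. Amer. Math. Soc. \textbf{121} (1994), 563--568.

\bibitem{Go} V.~P. Golubyatnikov, \emph{Uniqueness questions in reconstruction of multidimensional objects from tomography-type projection data}, VSP, Utrecht, 2000.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric asymptotics}, American Mathematical Society, 1977.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{LY} X.~Lu and K.~Yang, \emph{A solution to Banach's isometric conjecture}, 2026, arXiv:2608.13536.

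\bibitem{PM} C.~M. Petty and J.~R. McKinney, \emph{Convex bodies with circumscribing boxes of constant volume}, Portugal. Math. \textbf{44} (1987), 447--455.

\bibitem{Ry} D.~Ryabogin, \emph{On the continual Rubik's cube}, Adv. Math. \textbf{231} (2012), 3429--3444.

\bibitem{Za} B.~Zawalski, \emph{On star-convex bodies with rotationally invariant sections}, Beitr. Algebra Geom., doi:10.1007/s13366-023-00702-1, arXiv:2304.07074.

\bibitem{Zh} N.~Zhang, \emph{On bodies with congruent sections or projections}, 2017, arXiv:1711.10445.

\end{thebibliography}

\end{document}
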